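\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\1{\mathbf{1}}
\def\ep{\epsilon}
\def\dlt{\delta}
\def\lm{\lambda}
\def\D{\mathcal{D}}
\def\V{\mathcal{V}}
\def\Rr{\mathcal{R}}
\def\T{\mathcal{T}}
\def\tQ{\tilde Q}
\def\tE{\tilde{\mathbb E}}
\def\Ent{\mathrm{Ent}}
\def\Err{\mathrm{Err}}
\def\tr{\mathrm{tr}}
\def\diag{\mathrm{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Extinction time of the contact process on\\ regular graphs of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On the complete graph the contact process is the logistic birth and death process, whose mean extinction time above threshold is known up to a factor $1+o(1)$. We obtain asymptotics of the same precision on regular graphs, where there is no reduction to a birth and death chain or to finitely many types. Take any reproduction number $\lambda>1$ and any $d$-regular graph on $n$ vertices with $d\ge n^{2/3+\epsilon}$ and spectral gap at least a small negative power of $n$. Then the extinction time is asymptotically exponential, and its mean is asymptotic to the logistic formula times an explicit product of Gamma functions over the spectrum of the graph. This product is asymptotically largest for the complete graph. For arbitrary degree we show that the logistic exponent is correct up to an error of order $n/d$, ignoring powers of $\log d$ and of the spectral gap.
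\end{abstract}

\section{Introduction}

Let $G$ be a connected simple graph on $\{1,\dots,n\}$ with all degrees equal to $d\ge3$, let $P$ be its adjacency matrix divided by $d$, and fix $\lm>1$. We study the Markov chain on $\{0,1\}^n$ whose coordinates flip according to
\begin{equation}\label{eq:model}
\xi_i\to\begin{cases}1&\text{at rate}\quad \lm(P\xi)_i,\\ 0&\text{at rate}\quad 1.\end{cases}
\end{equation}
Vertex $i$ is infectious if $\xi_i=1$. An infectious vertex recovers at rate $1$ and passes the infection to a uniformly chosen neighbour at rate $\lm$. This is the contact process, or SIS model, on $G$. Its extinction time is $\tau=\inf\{t\colon\xi_t=0\}$.

If $P$ is replaced by the matrix with all entries $1/n$, the number of infectious vertices is the logistic process. Building on \cite{AD,BHL,DL}, Foxall \cite{Fox} classified the limit laws of its extinction time. For fixed $\lm>1$ and a macroscopic initial infection, $\tau$ is asymptotically exponential and
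\begin{equation}\label{eq:logistic}
\E[\tau]\sim\sqrt{\frac{2\pi}{n}}\,\frac{\lm}{(\lm-1)^2}\,e^{nV_\star},\qquad V_\star=\log\lm+1/\lm-1;
\end{equation}
see \cite{AD} and \cite[Theorem 5]{Fox}. The proofs rest on summation formulas for birth and death chains, which are lost once the population has a contact structure.

On other graphs, most results concern $\log\E[\tau]$. Lower bounds for large infection rates are given in \cite{MMVY,SV17}, and an exponential rate is shown to exist for several graph families in \cite{SV21}. Cator and Don \cite{CD} obtain explicit lower bounds on random graphs by comparison with a birth and death chain. A formula as precise as \eqref{eq:logistic} is called an Eyring--Kramers law. Jo \cite{Jo} proves one for stars, where the process reduces to a walk on a ladder, and notes that the complete graph was the only earlier example.

A second body of work treats populations made of a few large homogeneous groups. Chazottes, Collet and M\'el\'eard \cite{CCM} prove exponential bounds for such models, and exponents and prefactors are derived in structured cases by Clancy \cite{Cl} and by Ball and Clancy \cite{BC}. Networks have been studied through the WKB approximation \cite{HS,LSS}. That work suggests that the most likely path to extinction does not depend on the graph when all degrees are equal.

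Here we prove an Eyring--Kramers law on a large class of regular graphs, for every $\lm>1$. No symmetry is assumed. The graphs may be sparse and may expand poorly: the class contains expanders of degree at least $n^{2/3+\ep}$ as well as long-range tori. The graph enters only through the eigenvalues $\mu_k$ of $P$. Each nontrivial eigenvalue multiplies \eqref{eq:logistic} by an explicit factor $\Delta(\mu_k)^{1/2}$. When $d=o(n)$ the product of these factors is at most $e^{-cn/d}$, so on sparse graphs \eqref{eq:logistic} is wrong by a stretched exponential. We also show that the exponent $V_\star$ is universal on expanders of any diverging degree.

\section{Setting and main results}

Let $1=\mu_1>\mu_2\ge\dots\ge\mu_n\ge-1$ be the eigenvalues of $P$, and put
$$\dlt=\lm-1,\qquad x_\star=1-1/\lm,\qquad \Lambda=\max\{1,(1-\mu_2)^{-1}\},\qquad N=n/d=\tr P^2.$$
Write $|\xi|=\sum_i\xi_i$, and $\1$ for the all-ones vector. Let $\nu$ be the quasi-stationary distribution and $\alpha$ its extinction rate, so $\P_\nu(\tau>t)=e^{-\alpha t}$ and $\alpha=\nu(|\xi|=1)\le1$. The first result holds for every $G$.

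\begin{theorem}[Exponential rate]\label{thm:rate}
There is $C=C(\lm)$ such that
$$nV_\star-C(\Lambda\log d)^C\,\frac nd\ \le\ \log\alpha^{-1}\ \le\ \log\E_{\1}[\tau]\ \le\ nV_\star+\log\log n+C.$$
\end{theorem}

For the sharp result we consider a sequence of graphs, with $n\to\infty$, subject to the following.

\medskip
\noindent\textbf{Assumption (A).} For some fixed $\ep\in(0,1/10]$ we have $d\ge n^{2/3+\ep}$ and $\Lambda\le n^{c_\ep}$. Here $c_\ep>0$ is a small constant, depending only on $\ep$ and $\lm$, that is determined by the proof.
\medskip

For $\mu\in[-1,1)$ let $\kappa=2(\lm-\mu)/(\lm-1)$, let $\ell$ be either root of $\ell(\ell+1)=2\mu$, and define
\begin{align}
\Delta(\mu)&=\frac{\lm(1-\mu)}{\lm-\mu}\cdot\frac{\Gamma(\kappa)\Gamma(\kappa+1)}{\Gamma(\kappa-\ell)\Gamma(\kappa+1+\ell)}\nonumber\\
&=\frac{\lm(1-\mu)}{\lm-\mu}\prod_{j\ge0}\Big(1-\frac{2\mu}{(\kappa+j)(\kappa+j+1)}\Big).\label{eq:Delta}
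\end{align}

\begin{theorem}[Eyring--Kramers law]\label{thm:main}
Under Assumption (A), the following hold.
\begin{enumerate}[noitemsep]
\item Extinction rate:
$$\alpha^{-1}\sim\sqrt{\frac{2\pi}{n}}\,\frac{\lm}{(\lm-1)^2}\,e^{nV_\star}\prod_{k=2}^n\Delta(\mu_k)^{1/2}.$$
\item Exponential limit: for each $t>0$, uniformly over initial states $\xi$,
$$\P_\xi(\alpha\tau>t)=(1-\lm^{-|\xi|})e^{-t}+o(1)\quad\text{and}\quad\alpha\,\E_\xi[\tau]=1-\lm^{-|\xi|}+o(1).$$
\end{enumerate}
\end{theorem}

Since $\Delta(0)=1$, formally setting $\mu_k=0$ for $k\ge2$ gives back \eqref{eq:logistic}. Assumption (A) covers the $m$-dimensional torus of side $L$ with range at least $L^{1-c}$, for small $c$. There the number of eigenvalues near $1$ may diverge. The theorem also allows graphs to be compared.

\begin{corollary}[Comparison with the complete graph]\label{cor:comp}
Let $\tau_G$ and $\tau_K$ be the extinction times from $\1$ on $G$ and on the complete graph with $n$ vertices. Under Assumption (A) there is $c=c(\lm)>0$ such that
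$$\log\big(\E[\tau_G]/\E[\tau_K]\big)\le-c\,(n/d-1)+o(1).$$
If also $\max_{k\ge2}|\mu_k|=O(d^{-1/2})$, the left side equals $\frac14(\log\Delta)''(0)\,(n/d-1)+o(1)$.
\end{corollary}

So the term $n/d$ in Theorem \ref{thm:rate} cannot be replaced by one of smaller order. We do not treat $\lm\to1$. The exponent $2/3$ arises from bounding certain cubic terms by $n/d^{3/2}$. We expect $1/2$ to be the true threshold, but we do not prove this.

The proof has three parts.
\begin{enumerate}[noitemsep]
\item \emph{A global bound.} Summing the logistic potential over vertices gives a subsolution of the Hamilton--Jacobi equation of \eqref{eq:model}, and its deficit is the Dirichlet form of $G$. An entropy estimate turns this into a probability bound with error about $N$. This is the logarithmic transformation of Fleming \cite{Fl}, combined with the control representation of entropy \cite{BDM} and with conditioning on the large eigenvalues, as in \cite{BM,ChD}.
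\item \emph{Gaussian fluctuations.} Near the optimal path we tilt by a quadratic function that solves a Riccati equation. Each eigenvalue of $P$ gives a Schr\"odinger equation with P\"oschl--Teller potential, which can be solved exactly.
\item \emph{Time translation.} All time shifts of the optimal path are equally likely, as in Langer's theory \cite{La}. We remove this degeneracy by writing $\alpha$ as a flux through the level $nx_\star/2$.
\end{enumerate}

Section \ref{sec:path} describes the optimal path and the potential. Section \ref{sec:approx} proves the global bound, and Section \ref{sec:flux} derives the flux formula and completes Theorem \ref{thm:rate}. Section \ref{sec:ric} solves the Riccati equation. Theorem \ref{thm:main} and its corollary are proved in Section \ref{sec:meta}. The martingale estimates we use are in the Appendix.

Constants $c,C>0$ depend only on $\lm$ and $\ep$ and may change from line to line. We write $a\lesssim b$ for $a\le C(\Lambda\log d)^Cb$, and $N_+$ for a quantity that is $\lesssim N$. Note that $\log^2n\lesssim N$. We set
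$$T=\Lambda\log^2d .$$
The Euclidean and operator norms are both written $\|\cdot\|$, and $\circ$ is the coordinatewise product. For $X\in[0,1]^n$ we put $\bar X=|X|/n$. Monotonicity and self-duality of the contact process \cite{Li} are used freely.

\section{The optimal path to extinction}\label{sec:path}

\subsection{Linear tilts}

For $X\in[0,1]^n$ and $p\in\mathbb R^n$ let
$$H(X,p)=\sum_i\big[\lm(1-X_i)(PX)_i(e^{p_i}-1)+X_i(e^{-p_i}-1)\big],\qquad F=\nabla_pH.$$
Given a bounded deterministic function $p(t)$, let $Q^p$ be the law obtained by multiplying the infection rate of $i$ by $e^{p_i}$ and its recovery rate by $e^{-p_i}$. Under $Q^p$ the drift is $F(\xi,p)$, and
\begin{equation}\label{eq:tilt}
\log\frac{dQ^p}{d\P}=\int p\cdot d\xi-\int H(\xi_t,p)\,dt.
\end{equation}
Since $H$ is quadratic in $X$,
\begin{equation}\label{eq:quad}
H(X+\zeta,p)=H(X,p)+\nabla_XH(X,p)\cdot\zeta+\lm\sum_i(1-e^{p_i})\zeta_i(P\zeta)_i.
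\end{equation}

The optimal path of the logistic process and its momentum are
$$x(t)=\frac{x_\star}{1+e^{\dlt t}},\qquad \pi(t)=-\log(\lm(1-x(t))),\qquad t\in\mathbb R,$$
and $\dot x=-\lm x(x_\star-x)$. Along this path define
$$v=1-e^\pi=\frac{x_\star-x}{1-x},\qquad r=\frac{x}{1-x}+\lm(1-x),\qquad D=x+\lm x(1-x).$$
Then $r\ge1$ and $\lm-r=-\dot x/(1-x)\ge0$. Moreover $\int_{\mathbb R}(\lm-r)=\log\lm$ and $\int_{\mathbb R}\dot\pi x=-V_\star$. With $\zeta=\xi-x\1$, direct expansion using $P\1=\1$ gives
\begin{align}
\dot\pi|\xi|+H(\xi,\pi\1)&=n\dot\pi x+\lm v\ip{\zeta}{P\zeta},\label{eq:Hid}\\
F(\xi,\pi\1)&=\dot x\1+(P-r)\zeta-\lm e^\pi\,\zeta\circ P\zeta.\label{eq:Fid}
\end{align}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:rate}]
Let $L=5\dlt^{-1}\log n$. Start from $\1$ at time $-L$ and run under $Q=Q^{\pi\1}$. This process is attractive, so it has positive correlations at each time \cite{Ha}. Hence $m(t)=\E^Q[\xi_t]$ satisfies $\dot m\le F(m,\pi\1)$. By comparison $m\le(x+z)\1$, where $x+z$ is the spatially constant solution started from $1$. By \eqref{eq:Fid}, $\dot z\le(1-r)z$, so $0\le z\le\lm e^{-\dlt(t+L)}$. It follows that $Q(\xi_L\ne0)\le Cn^{-4}$ and
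$$\E^Q\ip{\zeta}{P\zeta}\ge\ip{\E^Q\zeta}{P\,\E^Q\zeta}\ge-2\lm ne^{-\dlt(t+L)}.$$
Since $v\le Ce^{\dlt t}$, the variable $W=\int_{-L}^L\lm v\ip{\zeta}{P\zeta}dt$ has mean at least $-C$. As $|W|\le CnL$, this remains true given $\xi_L=0$. On that event, \eqref{eq:tilt} and \eqref{eq:Hid} give $\log(d\P/dQ)=-nV_\star+W+O(1)$. Jensen's inequality now yields $\P_\1(\tau\le2L)\ge ce^{-nV_\star}$. By monotonicity the same holds from every state, so $\E_\1[\tau]\le CLe^{nV_\star}$. Also $\alpha^{-1}=\E_\nu[\tau]\le\E_\1[\tau]$.
\end{proof}

\subsection{A potential}

Fix a small $b>0$. Define $\varphi$ on $[0,1]$ by $\varphi(x_\star)=0$ and
$$\varphi'(y)=\begin{cases}-\log(\lm(1-y))&\text{if }y\le x_\star,\\ b\,(y-x_\star)&\text{if }y\ge x_\star.\end{cases}$$
Put
$$U(X)=\sum_i\varphi(X_i),\qquad S(X)=nV_\star-U(X),\qquad\D(X)=-H(X,\nabla U(X)).$$
The function $\varphi$ is convex, $\varphi(0)=V_\star$, and $\varphi(1)<V_\star$ when $b$ is small. So $U(X)$ is comparable to $\|X-x_\star\1\|^2$, and $S(X)$ is comparable to $|X|$.

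\begin{lemma}\label{lem:pot}
If $b$ is small enough, then
\begin{equation}\label{eq:Dlow}
\D(X)\ge c\Lambda^{-1}\|X-\bar X\1\|^2+c\|(X-x_\star\1)_+\|^2.
\end{equation}
For each $\ep_0>0$ there is $c_0>0$ such that, for all $\sigma\in[0,1]$,
\begin{equation}\label{eq:ramp}
-H(X,\sigma\nabla U(X))\ge\frac\sigma2\D(X)+\frac{2c_0}{\Lambda}\sigma(1-\sigma)\cdot\begin{cases}U(X)&\text{if }\bar X\ge\ep_0,\\ S(X)&\text{if }\bar X\le\frac34x_\star.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Write $X=Y+Z$ with $Y_i=X_i\wedge x_\star$. A vertex with $X_i\le x_\star$ contributes
$$\lm(x_\star-Y_i)(Y_i-(PX)_i)\le\lm(x_\star-Y_i)(Y_i-(PY)_i)$$
to $H(X,\nabla U(X))$. The right side vanishes at the other vertices, and its sum over $i$ is $-\lm\ip{Y}{(I-P)Y}$. At a vertex with $X_i>x_\star$ we have $\lm(1-X_i)(PX)_i-X_i\le-\lm Z_i+(PZ)_i$. These vertices therefore contribute at most $-b\dlt\|Z\|^2+Cb^2\|Z\|^2$. The spectral gap now gives \eqref{eq:Dlow}.

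Let $\Gamma_X=\sum_iX_i(X_i-x_\star)^2$. The function $\sigma\mapsto H(X,\sigma\nabla U)$ vanishes at $0$, and its second derivative is at least $c\,\Gamma_X$. So the left side of \eqref{eq:ramp} is at least $\sigma\D+c\,\sigma(1-\sigma)\Gamma_X$.

Suppose $\bar X\ge\ep_0$. The vertices with $X_i\ge\ep_0/2$ contribute at most $C\Gamma_X$ to $U$. By \eqref{eq:Dlow} there are at most $C\Lambda\D$ others, where $C$ now depends on $\ep_0$. So $U\le C\Lambda(\D+\Gamma_X)$. If $\bar X\le\frac34x_\star$, splitting the vertices according to whether $X_i\le\frac78x_\star$ gives $S\le C\Lambda(\D+\Gamma_X)$ in the same way.
\end{proof}

\section{Approximation by deterministic paths}\label{sec:approx}

The next lemma bounds the probability of any event by the action of a single path, with an error of about $N$.

\begin{lemma}\label{lem:coarse}
Start the process from a deterministic state, and let $E$ be an event of positive probability determined by the path on a time interval $I$ of length at most $6T$. There is an event $E_0\subset E$ with the following property. Put
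$$X_t=\E[\xi_t\mid E_0],\qquad\V=\E\Big[\int_I\|P(\xi_t-X_t)\|^2dt\,\Big|\,E_0\Big].$$
Then for every measurable deterministic $p$ with $\|p\|_\infty\le1+\log\lm$,
$$\log\P(E)\le-\int_I\big[p\cdot\dot X-H(X,p)\big]dt-\V+N_+.$$
\end{lemma}

\begin{proof}
Let $\eta\in(0,1)$, to be chosen with $\eta^{-1}\lesssim1$. Let $\Pi$ project onto the eigenvectors of $P$ with $|\mu|>\eta$. Its rank is at most $N/\eta^2$. Partition the ball of radius $\sqrt n$ in the range of $\Pi$ into at most $(C\sqrt d)^{N/\eta^2}$ cells of diameter at most $\sqrt N$.

Take a grid of mesh $\eta$ in $I$, and let $[t]$ be the last grid time before $t$. Split $E$ according to the cell containing $\Pi\xi_t$ at each grid time, and let $E_0$ be the most likely piece. Then $\P(E)\le e^{N_+}\P(E_0)$. With $\zeta=\xi-X$, we have $\|\Pi\zeta_{[t]}\|\le\sqrt N$ on $E_0$.

Let $\rho=\P(\,\cdot\mid E_0)$, and let $\Rr=\Ent(\rho\,|\,Q^p)$ be its relative entropy. In the rest of the proof, expectations are under $\rho$. Put $V=\diag(1-e^{p_i})$. By \eqref{eq:tilt} and \eqref{eq:quad},
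\begin{equation}\label{eq:entid}
-\log\P(E_0)=\Ent(\rho\,|\,\P)=\Rr+\int_I\big[p\cdot\dot X-H(X,p)\big]dt-\lm\E\int_I\ip{\zeta}{VP\zeta}dt.
\end{equation}
It suffices to bound each of $\V$ and the last term of \eqref{eq:entid} by $\Rr/2+N_+$ in absolute value.

Apply Lemma \ref{lem:ent} to $\rho$ and $Q^p$, obtaining $M$ and $K$. We have
$$F_i(\xi,p)=F_i(X,p)-r_i\zeta_i+\lm e^{p_i}(1-\xi_i)(P\zeta)_i,$$
where $r_i=\lm e^{p_i}(PX)_i+e^{-p_i}\in[c,C]$ is deterministic. Since $\zeta$ is centred and starts at $0$, we get $\zeta=\zeta^0+\zeta^1$, where $\zeta^1=Y-\E Y$ and
$$\zeta^0_i(t)=\int^te^{-\int_s^tr_i}dM_i(s),\qquad Y_i(t)=\int^te^{-\int_s^tr_i}\big[\lm e^{p_i}(1-\xi_i)(P\zeta)_i\,ds+dK_i(s)\big].$$
The coordinates of $\zeta^0_t$ are uncorrelated and have bounded variance, so $\E\|B\zeta^0_t\|^2\le C\,\tr(B^TB)$ for any matrix $B$. By \eqref{eq:Kbound}, with implied constants independent of $\eta$,
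$$\E\|\zeta^1_t\|^2\lesssim\V+\Rr+N,\qquad\int_I\E\|\zeta^1_t-\zeta^1_{[t]}\|^2dt\lesssim\eta(\V+\Rr)+N.$$
On $E_0$,
$$\|P\zeta_t\|\le\|P\zeta^0_t\|+\eta\|\zeta^1_t\|+\|\Pi\zeta^1_t\|,\qquad\|\Pi\zeta^1_t\|\le\sqrt N+\|\Pi\zeta^0_{[t]}\|+\|\zeta^1_t-\zeta^1_{[t]}\|.$$
Therefore
\begin{equation}\label{eq:Vclose}
\V\lesssim N/\eta^2+\eta(\V+\Rr).
\end{equation}
Next write
$$\ip{\zeta}{VP\zeta}=\ip{\zeta^0}{VP\zeta^0}+\ip{PV\zeta^0}{\zeta^1}+\ip{\zeta^1}{VP\zeta}.$$
The first term has mean zero, because $P$ has zero diagonal. By Cauchy--Schwarz,
\begin{equation}\label{eq:cross}
\Big|\E\int_I\ip{\zeta}{VP\zeta}dt\Big|\lesssim\sqrt{(\V+N)(\V+N+\Rr)}.
\end{equation}
Take $\eta^{-1}=C(\Lambda\log d)^C$ with $C$ large. Then \eqref{eq:Vclose} and \eqref{eq:cross} give the two required bounds.
\end{proof}

Let $q(\xi)$ be the probability, starting from $\xi$, of extinction before $|\xi_t|\ge\frac34nx_\star$. For a small $\ep_0>0$, fixed in the next section, define
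$$E^-=\{|\xi_t|\ge\ep_0n\text{ on }[-3T,0]\},\qquad E^+=\{|\xi_t|<\tfrac34nx_\star\text{ on }[0,3T]\}.$$

\begin{lemma}\label{lem:three}
There is $c_1>0$, independent of $\ep_0$, such that
\begin{equation}\label{eq:q}
q(\xi)\le\exp(-c_1|\xi|+N_+).
\end{equation}
For any deterministic state at time $-3T$, and with $E_0,X,\V$ as in Lemma \ref{lem:coarse}, the following hold.
\begin{enumerate}[noitemsep,label=(\alph*)]
\item $\P(E^-\cap E^+)\le\exp(-nV_\star+N_+)$.
\item If $I=[-3T,3T]$, $E\subset E^-\cap E^+$ and $\P(E)\ge\exp(-nV_\star-2\log^2n)$, then
$$\V+\int_{-T}^T\D(X_t)\,dt\lesssim N,\qquad\int_{-T}^T\big|\1\cdot(\dot X-F(X,\nabla U(X)))\big|\,dt\lesssim\frac{n}{\sqrt d}.$$
\item If $I=[-3T,0]$, $E\subset E^-$ and $\P(E)\ge\exp(-\log^2n)$, then $\V+\int_{-T}^0U(X_t)\,dt\lesssim N$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we apply Lemma \ref{lem:coarse} with $p=\sigma(t)\nabla U(X_t)$, where $|\dot\sigma|\le c_0\Lambda^{-1}\sigma(1-\sigma)$.

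For (a) and (b) take $\sigma(t)=1/(1+e^{c_0(|t|-2T)/\Lambda})$. Then $\sigma(\pm3T)\le C/d$, and $1-\sigma\le C/d$ on $[-T,T]$. Integrating by parts,
$$\int p\cdot\dot X\,dt=nV_\star-\int_{-3T}^0|\dot\sigma|\,U(X_t)\,dt-\int_0^{3T}|\dot\sigma|\,S(X_t)\,dt+O(N).$$
We have $\bar X_t\ge\ep_0$ for $t\le0$ and $\bar X_t\le\frac34x_\star$ for $t\ge0$. So \eqref{eq:ramp} absorbs both integrals, and
$$\log\P(E)\le-nV_\star-\frac12\int\sigma\D(X_t)\,dt-\V+N_+.$$
This proves (a) and the first bound in (b). For the second bound, replace $p$ by $p+\psi(t)\1$, where $\psi=\pm d^{-1/2}$ on $[-T,T]$ and $\psi=0$ elsewhere. Use
$$H(X,p+\psi\1)\le H(X,p)+\psi\,\1\cdot F(X,p)+C\psi^2n,$$
and give $\psi$ the sign of $\1\cdot(\dot X-F(X,p))$.

For (c) take half of the same $\sigma$. The boundary term $\sigma(0)U(X_0)$ is nonnegative, and $\sigma(1-\sigma)\ge c$ on $[-T,0]$. So $\log\P(E)\le-c\Lambda^{-1}\int_{-T}^0U(X_t)\,dt-\V+N_+$.

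Finally, $q(\xi)\le\P_\xi(E^+)$, with the process started at time $0$. Taking $\sigma(t)=1/(1+e^{c_0t/\Lambda})$ gives $\log\P_\xi(E^+)\le-\frac12S(\xi)+N_+$, which proves \eqref{eq:q}.
\end{proof}

\section{The extinction rate as a flux}\label{sec:flux}

Let $m=nx(0)=nx_\star/2$, $\beta=1/(1-x(0))$ and $u=n^{-2}$. If Assumption (A) is not in force, take $\ep=1/10$. Let $f$ be the distribution function on the integers with increments
$$f(k)-f(k-1)=Z^{-1}e^{-\beta(k-m)^2/2n}\quad\text{for }|k-m|\le n^{1/2+\ep/4},$$
and no other increments. We call this range of $k$, enlarged by $1$, the \emph{window}. Note that $Z\sim\sqrt{2\pi n/\beta}$. Let $B_t=\{|\xi_s|<\frac34nx_\star\text{ on }[0,t]\}$, and set
$$\mathcal I=u^{-1}\big(f(|\xi_0|)-f(|\xi_u|)\big)\,q(\xi_T)\,1_{B_T}.$$

\begin{lemma}\label{lem:flux}
Suppose $n\to\infty$ and $N_+\le cn$ with $c$ small, and start from $\nu$ at time $-3T$. If $\ep_0$ is small enough, then $\P(E^-)\ge1-e^{-cn}$ and
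$$\E[\mathcal I]\sim\alpha,\qquad\E[\,|\mathcal I|\,;(E^-)^c\,]=o(\alpha).$$
\end{lemma}

\begin{proof}
First start from $\nu$ at time $0$. Let $\psi(\xi)=(1-f(|\xi|))q(\xi)$. Since $\psi(0)=1$, quasi-stationarity gives
$$\E_\nu[\psi(\xi_u)]-\nu(\psi)=(1-e^{-\alpha u})(1-\nu(\psi)).$$
The process $q(\xi_t)1_{B_t}$ is a martingale, so $\nu(\psi)=\E_\nu[(1-f(|\xi_0|))q(\xi_u);B_u]$. To have $\psi(\xi_u)\neq0$ outside $B_u$ requires $cn$ jumps in time $u$. Hence
\begin{equation}\label{eq:flux}
(1-e^{-\alpha u})(1-\nu(\psi))=u\,\E_\nu[\mathcal I]+O(e^{-cn\log n}).
\end{equation}
The error is harmless because $\alpha\ge e^{-Cn}$, by the upper bound in Theorem \ref{thm:rate}.

If $0<|\xi|\le\frac34n$, then $\ip{\1-\xi}{P\xi}=\ip{\xi}{(I-P)\xi}\ge|\xi|/4\Lambda$. So the next jump is upward with probability at least $c/\Lambda$. By \eqref{eq:q}, $q\le1/2$ after $N_+$ upward jumps. Thus $1-q\ge e^{-N_+}$ on nonzero states, and $1-\nu(\psi)\ge e^{-N_+}$.

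If $\mathcal I\ne0$, the process visits the window during $[0,u]$. There $q\le e^{-2c_2n}$ by \eqref{eq:q}, with $c_2=c_1x_\star/5$. By the strong Markov property,
\begin{equation}\label{eq:Ismall}
\E[\,|\mathcal I|\mid\xi_0]\le n^2e^{-2c_2n}.
\end{equation}
So \eqref{eq:flux} gives $\alpha\le e^{-c_2n}$.

From a state with $k$ infectious vertices, extinction within unit time has probability at least $e^{-Ck}$. Therefore, starting from $\nu$ at time $-3T$,
$$\P((E^-)^c)\le\alpha(3T+1)e^{C\ep_0n}.$$
Choose $\ep_0$ with $C\ep_0\le c_2/2$. Then $\P((E^-)^c)\le e^{-cn}$, and with \eqref{eq:Ismall} we get the last claim. It also follows that $\nu(|\xi|<\ep_0n)\to0$, so $\nu(\psi)\to0$ by \eqref{eq:q}. Now \eqref{eq:flux} gives $\E_\nu[\mathcal I]\sim\alpha$. Moving the starting time to $-3T$ multiplies this by $e^{-3\alpha T}\to1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:rate}]
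Since $\alpha\le1$, we may assume that $n$ is large and $N_+\le cn$. The quantity $q(\xi_T)1_{B_T}$ is at most the conditional probability of $E^+$ given the path up to time $T$. By Lemmas \ref{lem:flux} and \ref{lem:three}(a),
$$\alpha\le2n^2\,\P(E^-\cap E^+)\le\exp(-nV_\star+N_+).\qedhere$$
\end{proof}

\section{The Riccati equation}\label{sec:ric}

Fluctuations along an eigenvector with eigenvalue $\mu$ are governed by
\begin{equation}\label{eq:ric}
-\dot g=2(\mu-r)g+Dg^2+2\lm\mu v.
\end{equation}
Substitution shows that $\bar g=1/(1-x)$ is a solution for $\mu=1$. Bounded solutions of \eqref{eq:ric} are fixed points of the map
$$g\mapsto\int_t^\infty e^{-2\int_t^sr}\big(2\mu g+Dg^2+2\lm\mu v\big)(s)\,ds.$$
Iterating from $0$ gives polynomials in $\mu$ with no constant term. Their coefficients are nonnegative and increase with the iteration, and their values at $\mu=1$ are at most $\bar g$. The limit $g(t,\mu)$ solves \eqref{eq:ric} for $|\mu|\le1$, and $|g(t,\mu)|\le|\mu|\,\bar g(t)$. Since $2(\mu-r)\to-2(\lm-\mu)<0$ and $D\to0$ as $t\to\infty$, the bounded solution is unique. Hence $g(t,1)=\bar g(t)$ and $g(\infty,\mu)=\mu\dlt/(\lm-\mu)$.

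For the eigenvalue $1$ we restart the equation at time $0$. Let $g_0=\bar g$ on $[0,\infty)$. On $(-\infty,0)$ let $g_0$ solve \eqref{eq:ric} with $\mu=1$ and $g_0(0-)=0$. Define
$$R(t)=g(t,P)+(g_0(t)-\bar g(t))\,\1\1^T/n,\qquad\Psi(t,s)=\exp\int_s^t(P-r+DR).$$
Then $R(0)-R(0-)=\beta\,\1\1^T/n$.

\begin{lemma}\label{lem:ric}
\begin{enumerate}[noitemsep,label=(\alph*)]
\item The entries of $R(t)$ are $O(1/d)$, and are nonnegative for $t\ge0$. Its absolute row sums are at most $C$. Also $R(t)=PR_0(t)$ with $R_0(t)$ a function of $P$ and $\|R_0(t)\|\le C$.
\item $\|R(t)\|\le Ce^{-c|t|/\Lambda}$ for $t\le0$, and $\|\Psi(t,s)\|\le C\Lambda e^{-\dlt(t-s)}$ for $s\le t$.
\item $\displaystyle\exp\Big(\frac12\int_{\mathbb R}D\,\tr R\,dt\Big)=4\beta^{-1/2}\prod_{k\ge2}\Delta(\mu_k)^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ratio $\varrho=g/\bar g$ of any solution of \eqref{eq:ric} satisfies
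\begin{equation}\label{eq:ratio}
-\dot\varrho=-2(1-\mu)\varrho-D\bar g\,\varrho(1-\varrho)+2\lm(x_\star-x)(\mu-\varrho).
\end{equation}
Note that $\int_{-\infty}^02\lm(x_\star-x)\,dt=2\log2$. For $g_0$ and $t<0$, \eqref{eq:ratio} reads
\begin{equation}\label{eq:top}
\frac d{dt}\log(1-\varrho)=2\lm(x_\star-x)-Dg_0,
\end{equation}
so $0\le\varrho\le3/4$. Part (a) now follows from the power series of $g$, since $P^j$ is stochastic with entries at most $1/d$ for $j\ge1$.

(b) Let $t\le0$. If $0\le\mu\le1-1/\Lambda$, then $0\le\varrho\le1-1/\Lambda$. Since $D\bar g\ge c$, \eqref{eq:ratio} gives $-\dot\varrho\le-c\varrho/\Lambda+Ce^{\dlt t}$, and so $g\le Ce^{-c|t|/\Lambda}$. The same argument applies to $g_0$. For these $\mu$, \eqref{eq:top} holds with $\le$ and with $g$ in place of $g_0$, so $\int_{-\infty}^0Dg\le\log(4\Lambda)$.

If $\mu\le0$, view \eqref{eq:ric} as a linear equation with coefficient $2(\mu-r)+Dg$. This shows first that $g\le0$, and then, since the coefficient is at most $-2$, that $|g|\le Ce^{-c|t|}$. The bound on $\Psi$ follows from these estimates together with $\int_0^\infty D\bar g\le C$ and $\int_s^t(\mu-r+\dlt)\le\log\lm$.

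(c) By \eqref{eq:top}, $\int_{-\infty}^0Dg_0=2\log2$. Also $D\bar g=2\lm x-(\lm-r)$, so $\int_0^\infty D\bar g=2\log2-\log\beta$. This accounts for the factor $4\beta^{-1/2}$.

Now fix $\mu<1$. Put
$$\phi=\exp\int_0^t(\mu-r+Dg),\qquad y=(\bar g-g)\phi,\qquad\omega=\mu-r+D\bar g=\mu-1-\dlt\tanh(\dlt t/2).$$
From \eqref{eq:ric} and the identity $\bar g+\lm v=\lm$ we get $\dot\phi=\omega\phi-Dy$ and $\dot y=-2\lm(1-\mu)\phi-\omega y$. Eliminating $\phi$,
$$\ddot y=\big(\omega^2-\dot\omega+2\lm(1-\mu)D\big)y=\Big((\lm-\mu)^2-\frac{\mu\dlt^2}{2\cosh^2(\dlt t/2)}\Big)y.$$
The solution that decays at $+\infty$ is a multiple of
$$e^{-(\lm-\mu)t}\,{}_2F_1\big(-\ell,\ell+1;\kappa+1;(1+e^{\dlt t})^{-1}\big).$$
By Gauss's formula, the hypergeometric factor tends as $t\to-\infty$ to the ratio of Gamma functions in \eqref{eq:Delta}. Call this ratio $j_\mu$. The function $\bar g-g$ tends to $\lm$ at $-\infty$ and to $\lm(1-\mu)/(\lm-\mu)$ at $+\infty$. Therefore
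$$\exp\Big(-\int_{\mathbb R}Dg\Big)=\lim_{L\to\infty}\frac{\phi(-L)}{\phi(L)}\exp\int_{-L}^L(\mu-r)=\frac{1-\mu}{\lm-\mu}\,j_\mu\,e^{\int(\lm-r)}=\Delta(\mu).\qedhere$$
\end{proof}

\section{Metastability}\label{sec:meta}

In this section Assumption (A) holds and $\zeta_t=\xi_t-x(t)\1$. We take $c_\ep$ so small that the factor hidden in each use of $\lesssim$ is at most $n^{\ep/20}$. A quantity is \emph{negligible} if it is $O(n^{-k})$ for every $k$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. Put
$$h=\sqrt d\,n^{-\ep/2},\qquad\T=\Big\{\int_{-T}^T\|P\zeta_t\|^2dt\le h,\ \ |\xi_T|\le\sqrt{nh}\Big\}.$$
Assumption (A) gives $h\ge Nn^\ep$ and $\sqrt{nh}\le dn^{-\ep}$.

\subsection{Localization}

\begin{lemma}\label{lem:loc}
Start from $\nu$ at time $-3T$. Then $\E[\mathcal I;\T]\sim\alpha$, and $\int_{-T}^{-T/2}\|P\zeta_t\|^2dt\le h/2$ w.o.p.
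\end{lemma}

\begin{proof}
We have $\alpha\ge ce^{-nV_\star}/\log n$. By Lemma \ref{lem:flux}, the first claim follows if, from every state at time $-3T$,
$$\P\big(E^-\cap E^+\cap\{f(|\xi_0|)\ne f(|\xi_u|)\}\cap\T^c\big)\le\exp(-nV_\star-\log^2n).$$
Suppose this fails. Fix the values of $|\xi_0|$ and $|\xi_u|$, and fix which condition in $\T$ is violated, so as to obtain an event $E$ to which Lemma \ref{lem:three}(b) applies. By continuity, $|X_{t_0}|$ lies in the window for some $t_0\in[0,u]$.

The map $X\mapsto\1\cdot F(X,\nabla U(X))$ is Lipschitz in $\ell^1$. At $X=y\1$ with $y\le x_\star$ it equals $-n\lm y(x_\star-y)$. So \eqref{eq:Dlow} and Lemma \ref{lem:three}(b) give
$$\frac d{dt}\bar X=-\lm\bar X(x_\star-\bar X)+e(t),\qquad\int_{-T}^T|e|\lesssim d^{-1/2}.$$
The difference $z=\bar X-x$ satisfies $\dot z=-\lm(x_\star-2x)z+\lm z^2+e$. Since $x_\star-2x(t)$ has the sign of $t$, the linear term shrinks $|z|$ as $t$ moves away from $0$ in either direction. Hence $\sup_{[-T,T]}|z|\lesssim d^{-1/2}+n^{-1/2+\ep/4}$. Together with the bounds on $\V$ and $\D$, this gives
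$$\E\Big[\int_{-T}^T\|P\zeta_t\|^2dt\,\Big|\,E_0\Big]\lesssim N+n^{\ep/2},\qquad\E[\,|\xi_T|\mid E_0]\lesssim\sqrt{n(N+n^{\ep/2})}.$$
These are $o(h)$ and $o(\sqrt{nh})$ respectively, which contradicts the choice of $E$.

The second claim follows in the same way from Lemma \ref{lem:three}(c), because $x_\star-x(t)$ is negligible for $t\le-T/2$.
\end{proof}

\subsection{Change of measure}

From now on start from $\nu$ at time $-T$. This changes $\E[\mathcal I;\T]$ by a factor $1+o(1)$. Define
$$\Phi(t,\xi)=\exp\Big(\pi(t)|\xi|+\tfrac12\ip{\zeta}{R(t)\zeta}\Big),\qquad\zeta=\xi-x(t)\1.$$
Let $\tQ$, with expectation $\tE$, be the law on $[-T,T]$ in which the rate of each jump $\xi\to\xi'$ is multiplied by $\Phi(t,\xi')/\Phi(t,\xi)$. Write $w=P\zeta$ and $\tilde w=R\zeta$. For a flip of vertex $i$ up or down, the multiplier is $\exp(\pm(\pi+\tilde w_i)+R_{ii}/2)$. By Lemma \ref{lem:ric}(a) these multipliers are bounded, and $\|\tilde w\|\le C\|w\|$.

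Put $a_1=-\lm e^\pi$ and $a_2=e^{-\pi}-\lm e^\pi x$. Under $Q^{\pi\1}$ vertex $i$ flips at rate $D+a_2\zeta_i+O(|w_i|)$. Let $\mathcal L$ be the generator of \eqref{eq:model}. Expand the multipliers to second order and use \eqref{eq:Hid} and \eqref{eq:Fid}. The terms quadratic in $\zeta$ cancel by \eqref{eq:ric}, leaving, for $t\ne0$,
$$\frac{(\partial_t+\mathcal L)\Phi}{\Phi}=n\dot\pi x+\tfrac12D\,\tr R+\mathcal E_t,$$
where
\begin{equation}\label{eq:E}
\begin{split}
\mathcal E_t={}&\ip{\zeta}{\tilde w\circ(a_1w+\tfrac12a_2\tilde w)}+\tfrac12a_2\sum_iR_{ii}\zeta_i\\
&+O\Big(\sum_i(|w_i|+|\tilde w_i|)(\tilde w_i^2+|R_{ii}|)+\sum_iR_{ii}^2\Big).
\end{split}
\end{equation}
Let $\Err=\int_{-T}^T\mathcal E_t\,dt$. The part of this integral over $t\le-T/2$ is negligible, as are $\log\Phi(-T,\cdot)$ and the tails $|t|>T$ of the two deterministic terms. Taking account of the jump of $R$ at time $0$, Girsanov's formula and Lemmas \ref{lem:ric}(c) and \ref{lem:loc} give
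\begin{equation}\label{eq:key}
\alpha\sim Z^{-1}e^{-nV_\star}\cdot4\beta^{-1/2}\prod_{k\ge2}\Delta(\mu_k)^{-1/2}\cdot\tE[\Xi\,Y],
\end{equation}
where
$$\Xi=\frac Zu\big(f(|\xi_0|)-f(|\xi_u|)\big)e^{\beta(|\xi_0|-m)^2/2n},\qquad Y=e^{\Err}\,\frac{q(\xi_T)}{\Phi(T,\xi_T)}\,1_{B_T\cap\T}.$$
We will show that $Y$ is close to $1$ and that $\tE[\Xi]\sim n|\dot x(0)|$.

\subsection{The error term}

Call a matrix \emph{smoothing} if it equals $PB_0$, where $B_0$ is a function of $P$ with $\|B_0\|\lesssim1$. Its rows then have norm $\lesssim d^{-1/2}$. The matrices $P$ and $R(t)$ are smoothing, and so are their products with $\Psi(t,s)$.

\begin{lemma}\label{lem:lin}
Let $\rho$ have finite entropy relative to $\tQ$, with $M,K$ and $\chi=\chi([-T,T])$ as in Lemma \ref{lem:ent}. Fix $t\in[-T/2,T]$ and let $t_1=-3T/4$. W.o.p.\ under $\rho$, if $\int_{-T}^t\|w_s\|^2ds\le h$ and $\chi\le\sqrt d$, then for $B\in\{P,R(t)\}$,
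\begin{equation}\label{eq:lin}
\Big\|B\zeta_t-\int_{t_1}^tB\Psi(t,s)\,dM_s\Big\|\lesssim1+\sqrt\chi,
\end{equation}
and $|\mathcal E_t|\lesssim n^{-\ep/2}(1+\chi)$.
\end{lemma}

\begin{proof}
Expanding the rates of $\tQ$ as above,
\begin{equation}\label{eq:sde}
\begin{split}
d\zeta&=(P-r+DR)\zeta\,ds+\mathcal N\,ds+dM+dK,\\
\mathcal N_i&=\zeta_i(a_1w_i+a_2\tilde w_i)+O(w_i^2+\tilde w_i^2+1/d).
\end{split}
\end{equation}
Let $\zeta^0_s=\int_{-T}^se^{-\int_{s'}^sr}dM_{s'}$, $\zeta^1=\zeta-\zeta^0$ and $h'=h+\chi$. Note that $N\le h'\le2\sqrt d$.

Each estimate below holds w.o.p.\ for a fixed $s\in[t_1,t]$. By Fubini's theorem it then holds w.o.p.\ outside a set of times of negligible measure. This suffices, since all integrands are polynomially bounded.

\smallskip\noindent\emph{A priori bounds.} The drift in \eqref{eq:sde} has coordinates $-r\zeta_i+O(|w_i|+|\tilde w_i|+1/d)$. The contribution of $\zeta_{-T}$ to $\zeta^1_s$ is negligible. So \eqref{eq:Kbound} gives $\|\zeta^1_s\|^2\lesssim h'$. By Lemma \ref{lem:noise}(a), for smoothing $B$,
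\begin{equation}\label{eq:apriori}
\|B\zeta_s\|^2\lesssim h',\qquad\|B\zeta_s\|_\infty^2\lesssim h'/d.
\end{equation}
If also $B'\in\{P,R(s)\}$, then Lemma \ref{lem:noise}(b) gives
\begin{equation}\label{eq:bil}
\|B(\zeta^0\circ B'\zeta)\|\le\|B(\zeta^0\circ B'\zeta^0)\|+\|B\,\diag(\zeta^0)B'\|\,\|\zeta^1\|\lesssim\sqrt{h'/d}.
\end{equation}

\smallskip\noindent\emph{Linearization.} By \eqref{eq:apriori}, the vectors $\zeta^1\circ B'\zeta$ and $B'\zeta\circ B'\zeta$ have norm $\lesssim h'/\sqrt d\le2$. With \eqref{eq:bil} this gives $\|B\mathcal N_s\|\lesssim1$ for smoothing $B$.

Now solve \eqref{eq:sde} from time $t_1$ using $\Psi$, and multiply by $B\in\{P,R(t)\}$. The initial term is negligible by Lemma \ref{lem:ric}(b), and $\mathcal N$ contributes $\lesssim1$. The absolutely continuous part of $K$ contributes $\lesssim\sqrt\chi$. There are at most $\chi\le\sqrt d$ jumps of $K$, and each contributes $\lesssim d^{-1/2}$. This proves \eqref{eq:lin}.

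\smallskip\noindent\emph{Cubic terms.} Let $B,B'\in\{P,R(t)\}$. By Lemma \ref{lem:noise}(a), the stochastic integral in \eqref{eq:lin} has coordinates $\lesssim d^{-1/2}$. So \eqref{eq:lin} and \eqref{eq:apriori} give
$$\|B\zeta\circ B'\zeta\|\lesssim(1+\sqrt\chi)\sqrt{h'/d}.$$
Pairing this vector with $\zeta^1$, $|w|$ or $|\tilde w|$ gives $\lesssim(1+\sqrt\chi)h'/\sqrt d$. The remaining cubic terms in \eqref{eq:E} have the form
$$\ip{\zeta^0}{B\zeta\circ B'\zeta}=\ip{\zeta^0}{B\zeta^0\circ B'\zeta^0}+\ip{B'(\zeta^0\circ B\zeta^0)}{\zeta^1}+\ip{B(\zeta^0\circ B'\zeta)}{\zeta^1}.$$
This is $\lesssim h'/\sqrt d$ by Lemma \ref{lem:noise}(b),(c) and \eqref{eq:bil}. The terms of \eqref{eq:E} that contain $R_{ii}$ are $\lesssim\sqrt{nh'}/d\le h'/\sqrt d$. Altogether
$$|\mathcal E_t|\lesssim(1+\sqrt\chi)(h+\chi)/\sqrt d\le C(n^{-\ep/2}+d^{-1/4})(1+\chi),$$
and $d^{-1/4}\le n^{-\ep/2}$.
\end{proof}

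\begin{lemma}\label{lem:err}
We have $\tE[\exp(n^{\ep/3}|\Err|);\T]\le e$. Under $\tQ$, w.o.p., $\T$ holds, $\|P\zeta_0\|^2\lesssim N$ and $|\1\cdot\zeta_0|\lesssim\sqrt n$.
\end{lemma}

\begin{proof}
By \eqref{eq:E} we always have $|\mathcal E_t|\le C(\|w\|^2+N)$, so $|\Err|\le Ch$ on $\T$. When $\chi>\sqrt d$ this is at most $Cn^{-\ep/2}\chi$. Combining with Lemmas \ref{lem:lin} and \ref{lem:ent}, every $\rho$ supported on $\T$ satisfies
$$\E^\rho|\Err|\lesssim n^{-\ep/2}\big(1+\Ent(\rho\,|\,\tQ)\big).$$
Take $\rho$ with density proportional to $\exp(n^{\ep/3}|\Err|)1_\T$. The logarithm of its normalizing constant is $n^{\ep/3}\E^\rho|\Err|-\Ent(\rho\,|\,\tQ)\le1$.

Now take $\rho=\tQ$, so that $\chi=0$. On $[-T,-T/2]$ the total variation distance between $\tQ$ and $\P_\nu$ is negligible. By Lemma \ref{lem:loc}, $\int_{-T}^{-T/2}\|w\|^2\le h/2$ w.o.p. After that time, as long as $\int_{-T}^t\|w\|^2\le h$, \eqref{eq:lin} and Lemma \ref{lem:noise}(a) give $\|w_t\|^2\lesssim N$ and $|\1\cdot\zeta_t|=|\1\cdot w_t|\lesssim\sqrt n$. Since $h\ge Nn^\ep$, w.o.p.\ the integral never reaches $h$. The bounds at $t=0$ and $t=T$ give the remaining claims.
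\end{proof}

\subsection{The fall to zero}

\begin{lemma}\label{lem:fall}
We have $\tE[Y^2]\le C$, and $Y=1+o(1)$ w.o.p.\ under $\tQ$.
\end{lemma}

\begin{proof}
Let $k_1=dn^{-\ep/2}$, so that $\sqrt{nh}=o(k_1)$. Recovery rates are bounded under $\tQ$. So if $|\xi_t|>k_1$ at a stopping time $t\in[T/2,T]$, then $|\xi_s|\ge ck_1$ throughout $[t,(t+1)\wedge T]$, except with probability $e^{-ck_1}$. Since $\|P\zeta\|\ge|\1\cdot\zeta|/\sqrt n$, this violates one of the two conditions in $\T$. Hence
\begin{equation}\label{eq:persist}
\tQ\Big(\T,\ \sup_{[T/2,T]}|\xi_t|>k_1\Big)\le e^{-ck_1}.
\end{equation}
The same argument, over a short fixed time, shows that $\tQ(\T\setminus B_T)\le e^{-cn}$.

While $t\ge T/2$ and $|\xi_t|\le k_1$, we have $\|\tilde w\|_\infty=o(1)$ and $e^{-\pi}=\lm+o(1)$. So $|\xi_t|$ increases at rate at most $(1+o(1))|\xi_t|$ and decreases at rate at least $(\lm-o(1))|\xi_t|$. It is therefore dominated by a fixed subcritical linear birth and death process. For some $\theta>0$, that process satisfies $\E[e^{4\theta Z_s}]\le1+Cne^{-cs}$ at $s=T/2$, from any $Z_0\le n$. With \eqref{eq:persist}, Lemma \ref{lem:err} and the bound $|\xi_T|=o(k_1)$ on $\T$, we conclude that
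\begin{equation}\label{eq:tail}
\xi_T=0\ \text{ w.o.p.},\qquad\tE[e^{4\theta|\xi_T|};\T]\le C.
\end{equation}
Since $q(0)=1$ and $\Phi(T,0)=1+o(1)$, Lemma \ref{lem:err} now gives $Y=1+o(1)$ w.o.p.

It remains to bound $q/\Phi$. We may assume $\theta<\log\lm$. Let $\gamma=\log\lm-\theta$. Then
$$e^{\gamma|\xi|}\mathcal Le^{-\gamma|\xi|}=(1-e^{-\gamma})\big[(e^\gamma-\lm)|\xi|+\lm\ip{\xi}{P\xi}\big].$$
Since $\ip{\xi}{P\xi}\le|\xi|^2/d$, this is nonpositive when $|\xi|\le(1-e^{-\theta})d$. By optional stopping and \eqref{eq:q},
$$q(\xi)\le e^{-\gamma|\xi|}+e^{-cd}\le2e^{-\gamma|\xi|}\qquad\text{for }|\xi|\le k_1.$$
As $R(T)$ has nonnegative entries and $x(T)$ is negligible, $\Phi(T,\xi)\ge(1-o(1))\lm^{-|\xi|}$. So $Y\le3e^{\Err+\theta|\xi_T|}1_\T$. The bound on $\tE[Y^2]$ follows from Cauchy--Schwarz, \eqref{eq:tail} and Lemma \ref{lem:err}.
\end{proof}

\subsection{Extinction rate}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1]
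Let $J$ be the number of jumps in $(0,u]$. It is dominated by a Poisson variable with mean $Cnu$, and $|\Xi|\le Cu^{-1}Je^{CJ}$. Hence $\tE[\,|\Xi|\mid\xi_0]\le Cn$ and $\tE[\Xi^4]\le n^C$, and the event $J\ge2$ contributes $O(1)$ to $\tE|\Xi|$. By Lemma \ref{lem:fall} and H\"older's inequality, $\tE[\Xi Y]=\tE[\Xi]+o(n)$.

Suppose $\xi_0$ satisfies the bounds of Lemma \ref{lem:err}. Then $|\xi_0|$ is well inside the window. A single downward jump gives $\Xi=u^{-1}$, and a single upward jump gives $\Xi=-(1+o(1))u^{-1}$. So $\tE[\Xi\mid\xi_0]$ is minus the drift of $|\xi|$ at time $0$, up to $o(n)$. By \eqref{eq:sde}, that drift is $n\dot x(0)+O(\sqrt n\|P\zeta_0\|+N)$. Therefore
$$\tE[\Xi Y]\sim n|\dot x(0)|=n\dlt^2/4\lm.$$
Substituting this and $Z\sim\sqrt{2\pi n/\beta}$ in \eqref{eq:key} gives
$$\alpha\sim\sqrt{\frac{n}{2\pi}}\,\frac{\dlt^2}{\lm}\,e^{-nV_\star}\prod_{k\ge2}\Delta(\mu_k)^{-1/2}.\qedhere$$
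\end{proof}

\subsection{Exponential limit}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
Let $s(\xi)=\nu(\{\xi'\colon\xi'\cdot\xi\ne0\})$. By self-duality,
\begin{equation}\label{eq:eig}
\E_\xi[s(\xi_t)]=e^{-\alpha t}s(\xi).
\end{equation}
Apply \eqref{eq:apriori} at time $-T/2$, where the law of the process is within $o(1)$ of $\nu$. It shows that $\|P\xi-x_\star\1\|_\infty\to0$ in $\nu$-probability.

So under $\P_\nu$, over bounded times, any bounded number of vertices can be coupled, with probability $1-o(1)$, to independent two-state chains with rates $\lm x_\star$ and $1$. These chains have stationary density $x_\star$. Hence $s(\xi)=1-\lm^{-|\xi|}+o(1)$ uniformly over $\xi$ of bounded size. Since $s$ is increasing and at most $1$, this holds uniformly over all $\xi$.

Fix $k$. From a state with $|\xi|\le k$, extinction within unit time has probability at least $e^{-Ck}$. So the expected time spent in nonzero states of size at most $k$ is bounded by a constant $C_k$. Integrating \eqref{eq:eig},
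$$0\le\E_\xi[\tau]-\frac{s(\xi)}\alpha=\E_\xi\int_0^\tau(1-s(\xi_t))\,dt\le C_k+(\lm^{-k}+o(1))\E_\xi[\tau].$$
As $k$ is arbitrary, $\alpha\E_\xi[\tau]=s(\xi)+o(1)$ uniformly. By \eqref{eq:eig} we also have $\P_\xi(\alpha\tau>t)\ge s(\xi)e^{-t}$. The integrals of the two sides over $t$ differ by $o(1)$, and the left side is nonincreasing. So the two sides differ by $o(1)$ at each $t>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:comp}]
The logarithm of the first factor in \eqref{eq:Delta} vanishes at $0$ and has slope $-\dlt/\lm$ there. Its second derivative is $(\lm-\mu)^{-2}-(1-\mu)^{-2}\le-c$. The logarithm of the infinite product is at most $-2\mu/\kappa\le-\mu\dlt/\lm$, and it too has slope $-\dlt/\lm$ at $0$. So
$$\log\Delta(\mu)\le-2\mu\dlt/\lm-c\mu^2,\qquad(\log\Delta)'(0)=-2\dlt/\lm.$$
Now $\sum_{k\ge2}\mu_k=-1$ and $\sum_{k\ge2}\mu_k^2=n/d-1$. For the complete graph, $\frac12\sum_{k\ge2}\log\Delta(\mu_k)\to\dlt/\lm$. The first claim follows from Theorem \ref{thm:main}. The second follows by Taylor expansion, since then $\sum_{k\ge2}|\mu_k|^3=O(n/d^{3/2})\to0$.
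\end{proof}

\appendix
\section{Appendix: Martingale estimates}

The first lemma is a form of the representation of relative entropy as a control cost \cite{BDM}.

\begin{lemma}[Entropy decomposition]\label{lem:ent}
Let $Q$ be the law, on an interval $I$, of a process on $\{0,1\}^n$ that flips coordinate $i$ at rate $b_i(t,\xi)\le C$. Let $\Ent(\rho\,|\,Q)<\infty$. On an extension of the space carrying $\rho$,
$$d\xi_i=(1-2\xi_i)b_i\,dt+dM_i+dK_i,\qquad dK_i=a_i\,dt+dJ_i.$$
Here the $M_i$ are compensated sums of jumps $\pm1$, with rates at most $C$ and no common jumps. Also $|a_i|\le C$, and $J_i$ is a sum of jumps $\pm1$. The cost
$$\chi(I')=\sum_i\Big(\int_{I'}a_i^2\,dt+\int_{I'}|dJ_i|\Big)$$
satisfies $\E^\rho[\chi(I)]\le C\,\Ent(\rho\,|\,Q)$. For deterministic $r_i(\cdot)\in[c,C]$ and $s<t$,
\begin{equation}\label{eq:Kbound}
\sum_i\Big(\int_s^te^{-\int_{s'}^tr_i}dK_i(s')\Big)^2\le C(\log d)^2\,\chi((s,t])+\mathcal O,
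\end{equation}
where $\E^\rho[\mathcal O]\le CN$ and $\rho(\mathcal O\ne0)\le Cne^{-c\log^2d}$.
\end{lemma}

\begin{proof}
By Girsanov's theorem for point processes \cite[Chapter III]{JS}, under $\rho$ the flips of $i$ have some predictable intensity $\hat b_i$, and
$$\Ent(\rho\,|\,Q)\ge\E^\rho\sum_i\int\big(\hat b_i\log(\hat b_i/b_i)-\hat b_i+b_i\big)dt.$$
The integrand is at least $c\min\{(\hat b_i-b_i)^2,|\hat b_i-b_i|\}$. Mark each flip with probability $(\hat b_i-b_i-1)_+/\hat b_i$. Let $J_i$ be the signed sum of the marked flips, let $M_i$ be the compensated signed sum of the others, and let $a_i=(1-2\xi_i)\min(\hat b_i-b_i,1)$. This gives the decomposition and the bound on $\chi$.

In \eqref{eq:Kbound} the contribution of $a_i$ is handled by Cauchy--Schwarz. Let $y_i$ and $z_i$ be the corresponding integrals of $dJ_i$ and $dM_i$. Since $\xi_i$ and the drifts are bounded, $|y_i|\le C+|z_i|$. Also $|y_i|\le\int_s^t|dJ_i|$. Therefore
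$$y_i^2\le C(\log d)^2\int_s^t|dJ_i|+(C+|z_i|)^21_{\{|z_i|>\log^2d\}}.$$
The variables $z_i$ have uniformly exponential tails, which completes the proof.
\end{proof}

We use Freedman's inequality in the following form. If a martingale has jumps at most $b$ and predictable quadratic variation at most $b^2$, then w.o.p.\ it stays within $b\log^2n$ of its starting point. The same holds in operator norm for an $n\times n$ matrix martingale whose row and column quadratic variations both have norm at most $b^2$. This is \cite[Corollary 1.3]{Tr}, which passes to our jump martingales by discretizing time.

\begin{lemma}[Noise bounds]\label{lem:noise}
Suppose Assumption (A) holds. Let $M$ be as in Lemma \ref{lem:ent}, on $[-T,T]$. Fix $t$ and let $z=\int_{-T}^te^{-\int_s^tr}dM_s$. Each of the following holds w.o.p., uniformly in the law of $M$.
\begin{enumerate}[noitemsep,label=(\alph*)]
\item For deterministic vectors $y_s$, $|\int y_s\cdot dM_s|\lesssim\sup_s\|y_s\|$. In particular $\|z\|_\infty\lesssim1$, and $\|Bz\|_\infty\lesssim d^{-1/2}$ for smoothing $B$.
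\item For smoothing $B$ and $B'$, $\|B\,\diag(z)B'\|\lesssim d^{-1/2}$. If $B'$ has entries $O(1/d)$, then also $\|B(z\circ B'z)\|\lesssim\sqrt n/d$.
\item If $B$ and $B'$ are smoothing with entries $O(1/d)$, then $|\ip{z}{Bz\circ B'z}|\lesssim n/d^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Freedman's inequality. Let $z(s)$ be the martingale obtained by stopping the integral defining $z$ at time $s$. The matrix martingale $B\,\diag(z(s))B'$ is a sum of rank-one terms. Its jumps have norm $\lesssim1/d$, and its row and column quadratic variations are $\lesssim B^2/d$ and $\lesssim B'^2/d$ in the positive semidefinite order. This gives the first bound in (b).

Let $a$ be a deterministic array of order $2$ or $3$ that vanishes whenever two indices coincide. The associated form in $z(s)$ is a martingale. A jump of $M_j$ changes it by a form of lower order, whose array is the $j$th slice of the symmetrization of $a$, up to a constant. By induction, stopping and Freedman's inequality, the form is $\lesssim\|a\|_2$ uniformly in $s$, where $\|a\|_2^2$ is the sum of the squared entries.

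The $i$th coordinate of $B(z\circ B'z)$ is $\sum_{j,k}B_{ij}B'_{jk}z_jz_k$. The terms with $j\ne k$ form an array of norm $\lesssim1/d$. The terms with $j=k$ give $B$ applied to a vector with entries $\lesssim1/d$. This proves (b).

In (c) the form is $\sum_{i,j,k}B_{ij}B'_{ik}z_iz_jz_k$. The terms with distinct indices form an array of norm $\lesssim\sqrt n/d$. The terms with $j=k$ sum to $\sum_jz_j^2\sum_iB_{ij}B'_{ij}z_i$, and each inner sum is $\lesssim d^{-3/2}$ by (a). The terms with $i=j$ sum to $\sum_iB_{ii}z_i^2(B'z)_i\lesssim n/d^{3/2}$, and those with $i=k$ are similar. The same bounds hold when the terms with $i=j=k$ are omitted from these sums.
\end{proof}

\end{document}
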